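# Scaling solutions of the $F(X)-V(\phi)$ Lagrangian without scaling symmetry and their stability in flat cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scaling solutions of a scalar field and a barotropic fluid without assuming that the Lagrangian has any symmetry. Every kinetic term $F(X)$ whose sound speed is bounded away from zero and infinity admits a potential with an exact scaling solution. For a general Lagrangian $P(\phi,X)$, coupled to the fluid or not, we find exactly which ranges of the sound speed guarantee uniform nonlinear stability against homogeneous perturbations. In uncoupled dust, any subluminal range bounded away from zero does. In radiation, subluminality and the usual condition $c_s^2>1/3$ suffice only if the field carries at least about $24\%$ of the energy. Below that value we construct models that are destabilized by parametric resonance. For uncoupled subluminal $F(X)-V(\phi)$ models with $c_s^2$ bounded away from $w_m$ on the upper side, we also bound the late-time density ratio of every solution, and we prove global attraction when the sound speed varies slowly.

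## 1. Introduction

Scalar fields are among the most common models of inflation and dark energy [1]. Their scaling solutions, in which the field holds a fixed fraction of the total density, are of special interest because they can erase the dependence on initial conditions.

For the canonical Lagrangian $X-V(\phi)$, with $X=-\frac12\partial_\mu\phi\,\partial^\mu\phi$, scaling requires an exponential potential [2]. For general Lagrangians $P(\phi,X)$, the form usually quoted as necessary is $Xg(Xe^{\lambda\phi})$ [3]. Its critical points were analyzed in [4, 5, 6], and recent work continues to select models by this symmetry [7].

A simple non-canonical class is
$$\mathcal L=F(X)-V(\phi).\tag{1}$$
De-Santiago, Cervantes-Cota and Wands found a scaling point for $F=AX^\eta$, $V=B\phi^n$ with $\eta=n/(n+2)$ [8]. The first two authors explained it by a symmetry that makes the phase space two-dimensional [9]. Related tracker solutions were studied in [10, 11, 12].

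In these stability analyses the sound speed is constant along the solution, or is treated as asymptotically constant. For an uncoupled fluid the resulting criterion is $c_s^2>w_m$ [4]. Models reconstructed from a given expansion history [13] need not have this property, and their stability has been assessed from the instantaneous trace and determinant of the linearized system [14].

Here we remove the symmetry. We reduce the dynamics near any scaling solution of any $P(\phi,X)$ to a damped oscillator whose frequency is set by the sound speed. This gives a sharp stability criterion, and it shows that the instantaneous test can fail. We then obtain global results for (1). The threshold for a linear oscillator with a bounded, variable coefficient goes back to Levin [15], and the worst-case switching method is known in control theory [16]. We include a short proof of the version that we need. All solutions considered are homogeneous, isotropic, flat and expanding.

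## 2. Non-autonomous system

We set $M_{\rm Pl}=1$ and take $P$ smooth for $X>0$, with $P_X>0$ and $c_s^2=P_X/(P_X+2XP_{XX})>0$. We write $v=\dot\phi$, $\Pi=P_Xv$ and $\rho_\phi=\Pi v-P$. At fixed $\phi$,
$$\frac{\partial\rho_\phi}{\partial\Pi}=v,\qquad \frac{\partial\ln v}{\partial\ln\Pi}=c_s^2 .\tag{2}$$
The fluid has constant index $\gamma_m=1+w_m>0$. Allowing a coupling $Q(\phi)$, the equations of motion are
$$3H^2=\rho_\phi+\rho_m,\qquad \dot\rho_\phi=-3H\Pi v-Qv\rho_m,\qquad \dot\rho_m=-3\gamma_mH\rho_m+Qv\rho_m .\tag{3}$$

A scaling solution is one with $v>0$ on which $\Omega=\rho_\phi/3H^2\in(0,1)$ and $\gamma_\phi=1+w_\phi=\Pi v/\rho_\phi$ are constant. We mark its quantities with a star and regard them as functions of $\phi$. Let $\tau(\phi)=\ln a_*$. Both densities are proportional to $e^{-3\gamma\tau}$, and
$$\gamma=\Omega\gamma_\phi+(1-\Omega)\gamma_m,\qquad Qv_*=3(\gamma_m-\gamma)H_* .\tag{4}$$
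We assume $\gamma<2$ and $\gamma_\phi<2\gamma_m$. Without coupling $\gamma=\gamma_\phi=\gamma_m$, and these conditions reduce to $w_m<1$.

We compare any other solution having $v>0$ with the scaling solution at the same value of the field, by means of
$$e^r=\frac{\rho_\phi}{\rho_{\phi*}},\qquad e^{r+S}=\frac{\rho_m}{\rho_{m*}},\qquad p=\frac{\Pi}{\Pi_*},\qquad \nu=\frac v{v_*},\qquad h=\frac H{H_*}=e^{r/2}D(S),\tag{5}$$
where $D(S)=\sqrt{\Omega+(1-\Omega)e^S}$. Thus $e^S$ is the ratio $\rho_m/\rho_\phi$ in units of its scaling value. Integrating (2) at fixed $\phi$ gives
$$e^r=1+\gamma_\phi\int_1^p\nu\,dp',\qquad \ln\nu=\bar c^{\,2}\ln p,\tag{6}$$
where $\bar c^{\,2}$ is the mean of $c_s^2$ over $\ln\Pi$ between $\Pi_*$ and $\Pi$. Dividing (3) by $v$ and using $d\phi/d\tau=v_*/H_*$, we obtain the exact equations
$$\frac{dr}{d\tau}=3\gamma_\phi\left(1-hpe^{-r}\right)-3(1-\Omega)(\gamma_m-\gamma_\phi)(e^S-1),\qquad \frac{d(r+S)}{d\tau}=3\gamma_m\Big(1-\frac h\nu\Big).\tag{7}$$
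The e-folding number $N=\ln a$ of the solution satisfies $d\tau/dN=\nu/h$.

The scaling solution is the point $z\equiv(r,S)=0$. Near it, (6) gives $\ln p=r/\gamma_\phi+O(r^2)$, so that
$$\frac{dz}{d\tau}=\frac32\begin{pmatrix}\gamma_\phi-2&-(1-\Omega)(2\gamma_m-\gamma_\phi)\\[2pt] 2\gamma_m\bar c^{\,2}/\gamma_\phi+2-\gamma_m-\gamma_\phi&(1-\Omega)(\gamma_m-\gamma_\phi)\end{pmatrix}z+O(|z|^2).\tag{8}$$
The constant in the remainder depends only on $\gamma_m$, $\gamma_\phi$, $\Omega$ and an upper bound for $c_s^2$. No derivative of $c_s^2$ enters.

Only the lower left entry of the matrix varies, and the upper right entry is nonzero. The linear part is therefore equivalent, through a constant change of variables, to
$$r''+b\,r'+k(\bar c^{\,2})\,r=0,\tag{9}$$
where a prime is $d/d\tau$, $-b$ is the trace and $k$ is the determinant:
$$b=\frac32(2-\gamma),\qquad k(c^2)=\frac92\gamma_m(1-\Omega)\left[\Big(\frac{2\gamma_m}{\gamma_\phi}-1\Big)c^2-w_m\right].\tag{10}$$
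For constant sound speed this reproduces the uncoupled equation of [4] and the coupled dust eigenvalues of [5]. Equation (9) holds for any time dependence of the sound speed.

## 3. Scaling solutions

We now show that the symmetry is not needed for existence. Let $c_s^2$ for the kinetic term $F$ lie between two positive constants. By (2), both $\Pi$ and $\Pi v$ are increasing bijections of $v\in(0,\infty)$ onto $(0,\infty)$. The function $F$ has a finite limit at $X=0$, which we set to zero.

Given $\gamma_m$, $\gamma_\phi$ and $\Omega$, put $H_*=2/(3\gamma t)$ and $\rho_{\phi*}=3\Omega H_*^2$. With $\rho_k=2XF_X-F$, define $v_*$, $\phi_*$ and $V$ by
$$\Pi_*v_*=\gamma_\phi\rho_{\phi*},\qquad \phi_*=\int v_*\,dt,\qquad V(\phi_*)=\rho_{\phi*}-\rho_k(v_*),\tag{11}$$
and define $Q$ by (4). Substitution shows that (3) holds, and each step was forced. Hence **every such $F$ has a potential and a coupling with the prescribed scaling solution, unique up to a shift of $\phi$** on the range covered by $\phi_*$. The coupling vanishes when $\gamma_\phi=\gamma_m$. This is an instance of reconstruction [13]. Since $d(\Pi v)=(1+c_s^2)\,d\rho_k$, the potential satisfies
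$$\frac{dV}{d\rho_{\phi*}}=\theta\equiv1-\frac{\gamma_\phi}{1+c_{s*}^2}.\tag{12}$$

### 3.1. Symmetric case

For $F=AX^\eta$, equation (11) gives $v_*\propto t^{-1/\eta}$ and $V\propto t^{-2}$. The potential is exponential for $\eta=1$, and otherwise it is the power law with $\eta=n/(n+2)$ of [8, 9]. The latter model does belong to the class of [3]. Indeed, with $\phi=e^\psi$ it becomes $X_\psi(AY^{\eta-1}-B/Y)$, where $Y=X_\psi e^{-n\psi}$.

No other $F$ gives a model in that class. For $P=Xg(Y)$, with $Y=Xe^{\lambda\phi}$, both $P/\rho_\phi$ and $c_s^2$ depend only on $Y$. Along a scaling solution either $Y$ is constant, or it covers an interval on which $P=w_\phi\rho_\phi$ and hence $c_s^2=w_\phi$. In both cases $c_s$ is constant. The sound speed is unchanged by redefinitions of $\phi$, and along (11) it is constant only if $F$ is a power.

The form $Xg(Y)$ is derived by imposing everywhere a relation that scaling enforces only along one trajectory. This is why it misses the models (11).

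## 4. Stability

We say that a model lies in the *window* $[c_-^2,c_+^2]\subset(0,\infty)$ if $c_s^2$ belongs to this interval for all $\tau\ge\tau_0$ and $|\ln p|\le\epsilon$, for some $\tau_0$ and $\epsilon>0$. Let $k_\pm=k(c_\pm^2)$. For $k_->0$ we define a gain $G$. It is zero if $k_+\le b^2/4$, and otherwise
$$\ln G=-\int_0^\infty\left[\frac{s}{s^2-bs+k_+}-\frac{s}{s^2+bs+k_-}\right]ds .\tag{13}$$
With $\zeta_\pm=b/(2\sqrt{k_\pm})$, integration gives
$$G=\frac{\zeta_-}{\zeta_+}\exp\left[-\zeta_+J(-\zeta_+)-\zeta_-J(\zeta_-)\right],\qquad J(\zeta)=\frac{\arccos\zeta}{\sqrt{1-\zeta^2}},\tag{14}$$
where $J(1)=1$ and $J=\operatorname{arccosh}\zeta/\sqrt{\zeta^2-1}$ for $\zeta>1$. By (13), $G$ increases with $k_+$ and decreases with $k_-$ and $b$. It tends to zero as $k_+\downarrow b^2/4$, and it is less than one when $k_+=k_-$.

**Theorem 1.** *Fix $\gamma_m$, $\gamma_\phi$, $\Omega$ and a window.*

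*(i) If $k_->0$ and $G<1$, the scaling solution of every model $P(\phi,X)$ in the window is nonlinearly stable. There are $C,\mu,\epsilon_0>0$, depending only on these data and $\epsilon$, such that $|z(\tau_1)|\le\epsilon_0$ at some $\tau_1\ge\tau_0$ implies*
$$|z(\tau)|\le Ce^{-\mu(\tau-\tau_1)}|z(\tau_1)|\qquad\text{for all }\tau\ge\tau_1.\tag{15}$$

*(ii) If $k_-<0$, or if $k_->0$ and $G>1$, the window contains a model of the form (1) whose scaling solution is unstable.*

*The estimate (15) holds uniformly over the window if and only if $k_->0$ and $G<1$.*

### 4.1. Stable windows

Consider first (9) with any continuous coefficient $k(\tau)\in[k_-,k_+]$. Increasing $k_+$ if necessary, we may assume $k_+>b^2/4$ while keeping $G<1$. For $0\le\mu<k_-/b$, let $q(s)=s^2-bs+k_+$ when $s>\mu$ and $q(s)=s^2-bs+k_-$ when $s\le\mu$. This function is positive.

Between the zeros of a nontrivial solution, $u=-r'/r$ obeys $u'=u^2-bu+k$. We define
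$$W=|r|\exp\int_\mu^u\frac{s-\mu}{q(s)}\,ds .\tag{16}$$
Differentiation gives
$$(\ln W)'=-\mu+\frac{(u-\mu)(k-k_\pm)}{q(u)}\le-\mu,$$
where the upper sign applies for $u>\mu$ and the lower sign for $u\le\mu$.

The exponential in (16) behaves as $C_\pm|u|$ for $u\to\pm\infty$. Thus $W$ is bounded above and below by constant multiples of $|r|+|r'|$. At each zero of $r$, the variable $u$ passes from $+\infty$ to $-\infty$, and $W$ is multiplied by $C_-/C_+$. This factor is continuous in $\mu$ and equals $G$ at $\mu=0$, so it is less than one for small $\mu>0$. Hence $W$ decays at least as fast as $e^{-\mu\tau}$, uniformly over all admissible $k(\tau)$.

Now take a solution of the nonlinear system (7). While $z$ is small, $\bar c^{\,2}$ evaluated on this solution is a continuous function of $\tau$ with values in the window. The linear part of (8) then has a propagator bounded by $C_1e^{-\mu(\tau-\tau_1)}$, and the remainder is at most $C_2|z|^2$.

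As long as $|z|$ is also at most $\mu/(2C_1C_2)$, variation of constants and Gronwall's inequality give $|z(\tau)|\le C_1e^{-\mu(\tau-\tau_1)/2}|z(\tau_1)|$. For small $\epsilon_0$ this bound keeps $z$ in the region where it was derived. Renaming $\mu$, we obtain (15).

### 4.2. Resonant Lagrangians

If $k_-<0$, the power law with $c_s^2=c_-^2$ has a saddle point. Suppose instead that $k_->0$ and $G>1$.

Start (9) from $r=1$, $r'=0$ with $k=k_+$. When $r$ reaches zero, switch to $k_-$ and continue until $r'$ vanishes again, at $\tau=T$. Along this motion the function (16) with $\mu=0$ is constant apart from one jump, so $r(T)=-G$. The $T$-periodic extension of this coefficient has Floquet multipliers $-G$ and $-e^{-bT}/G$.

Convolution with a Poisson kernel gives an analytic periodic $k(\tau)$ with values in $(k_-,k_+)$ that is arbitrarily close to this coefficient in $L^1(0,T)$. The monodromy matrix is continuous in that norm. So one multiplier remains below $-1$ and the other remains in $(-1,0)$.

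Let $c^2(\tau)$ correspond to $k(\tau)$ through (10), and define a kinetic term parametrically by
$$\Pi_*(\tau)=\exp\left[-3\gamma\int_0^\tau\frac{d\tau'}{1+c^2(\tau')}\right],\qquad v_*(\tau)=\frac{\gamma_\phi\rho_{\phi*}(\tau)}{\Pi_*(\tau)},\qquad F=\int_0^v\Pi\,dv' .\tag{17}$$
Its squared sound speed is $d\ln v_*/d\ln\Pi_*=c^2(\tau)$, which lies in the window for every $X>0$. We take $V$ and $Q$ from section 3.

The shift $\tau\to\tau+T$ multiplies $\Pi_*$ and $v_*$ by constants, so the full system (7) is smooth and $T$-periodic. Its period map has a hyperbolic saddle at $z=0$, which proves (ii). By the stable manifold theorem, the solutions that converge to the scaling solution form a set of measure zero. This happens although the matrix in (8) has negative trace and positive determinant at every instant.

In the boundary case $k_-=0$, the power law has a zero eigenvalue. For $G=1$, the construction above gives multipliers arbitrarily close to $-1$ at fixed $T$. Either case excludes a uniform rate in (15), and the proof is complete.

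### 4.3. Dust and radiation

As $k_-\downarrow0$, the gain increases to $\exp[-\zeta_+J(-\zeta_+)]/(2\zeta_+)$. This equals one at $k_+/b^2=\kappa$, where
$$\kappa=\frac1{4\cos^2\alpha}\simeq3.045,\qquad \ln(2\cos\alpha)+(\pi-\alpha)\cot\alpha=0,\qquad\alpha\simeq1.2802 .\tag{18}$$
For $w_m\ge0$, all windows with $k_->0$ and a given upper edge are therefore stable if and only if $k_+\le\kappa b^2$. Table 1 lists the consequences.

**Table 1.** Necessary and sufficient conditions for the stability of all models in all windows of the indicated type.

| Fluid | Windows | Condition |
|---|---|---|
| Dust, $Q=0$ | $c_-^2>0$, given $c_+^2$ | $(1-\Omega)c_+^2\le\kappa/2\simeq1.522$ |
| Radiation, $Q=0$ | $c_-^2>1/3$, $c_+^2=1$ | $\Omega\ge1-\kappa/4\simeq0.239$ |
| $0\le w_m<1$, $Q=0$ | $c_-^2>w_m$, $c_+^2=1$ | $2(1-\Omega)(1+w_m)\le\kappa(1-w_m)$ |
| Coupled dust | $c_-^2>0$, $c_+^2=1$ | $2(1-\Omega)(1-w_\phi)\le\kappa(1+w_\phi)(1-\Omega w_\phi)^2$ |

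The third condition holds for every $\Omega$ precisely when $w_m\le(\kappa-2)/(\kappa+2)\simeq0.207$, so dust and radiation lie on opposite sides of the threshold.

For radiation with $\Omega=0.03$, the window $[0.34,1]$ has $G\simeq1.11$ and contains unstable models. The window $[0.36,1]$ has $G<0.984$ for every $\Omega$. For accelerated scaling in coupled dust with $\Omega=0.7$, the last condition holds at $w_\phi=-0.8$ and fails at $w_\phi=-0.9$.

## 5. Phase space

We now follow solutions far from the scaling one. We take the Lagrangian (1) with $Q=0$, $0<\gamma=\gamma_m<2$ and the potential (11). We assume
$$\max(0,w_m)<c_-^2\le c_s^2(X)\le1\qquad\text{for all }X>0 .\tag{19}$$

**Theorem 2.** *There are $M,\delta>0$, depending only on $\gamma$, $\Omega$ and $c_-$, with the following properties.*

*(i) Every expanding solution with $\rho_m>0$ exists for all future $N$ and satisfies $\limsup(|r|+|S|+|\ln p|)\le M$.*

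*(ii) Suppose that $|c_s^2(X)-c_s^2(X')|\le\delta$ whenever $X\le X'\le eX$ and $X$ is small enough. Then every such solution converges exponentially to the scaling solution.*

The hypothesis of (ii) holds, in particular, whenever $c_s^2$ has a limit as $X\to0$.

### 5.1. Bounds on the density ratio

Let $\beta=1+c_-^2$ and $\theta_-=1-\gamma/\beta>0$. By (12), $V\ge\theta_-\rho_{\phi*}$, and the field equation is
$$\dot\Pi=-3H\Pi+3\theta H_*\Pi_* .$$
Since $\rho_\phi$ cannot increase and $V\to\infty$ as $\tau\to-\infty$, a field with $v\le0$ stays in a compact range of $\tau$. There the force is bounded below by a positive constant. Thus $v$ becomes positive in finite time and cannot vanish again, so we may assume $v>0$.

Let $\hat\gamma=\Pi v/\rho_\phi=\gamma\nu pe^{-r}$ and $U=e^{r/2}/p$. Equation (7) and the field equation become
$$\frac{dr}{dN}=3\hat\gamma\Big(\frac UD-1\Big),\qquad \frac{dS}{dN}=3(\hat\gamma-\gamma),\tag{20}$$
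$$\frac{dp}{dN}=3\left[\frac{\theta+(1-\theta)\nu p}{h}-p\right]\ge3\Big(\frac{\theta_-}{h}-p\Big).\tag{21}$$
At fixed $\phi$, equation (2) gives $\partial_r\hat\gamma=1+c_s^2-\hat\gamma$ and $\partial_r\ln U=\frac12-1/\hat\gamma$, with $\hat\gamma=\gamma$ and $U=1$ at $r=0$. Integrating the first relation,
$$\beta-\gamma\le\frac{\hat\gamma-\gamma}{1-e^{-r}}\le2-\gamma .\tag{22}$$

For $r>0$ it follows that $\gamma<\hat\gamma<2$ and $U<1$. For $r<0$ we have $\hat\gamma<\gamma$, $\nu<1$ and $\ln U\ge(1/\gamma-1/2)|r|$. In all cases $e^r>\theta_-$ and $D>\sqrt\Omega$. These inequalities bound $d\tau/dN=\hat\gamma U/(\gamma D)=\nu/h$ and both derivatives in (20). Hence the solution exists for all future $N$.

We use two further facts.

*(a) If $S$ has a finite limit, then $z\to0$.* Suppose that $|r|$ exceeded a fixed positive number at arbitrarily late times. Since $dr/dN$ is bounded, (22) would force $S$ to change by a fixed amount each time, which is impossible. So $r\to0$, and then $dr/dN\to3\gamma[1/D(S_\infty)-1]$. This limit must vanish, so $S_\infty=0$.

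*(b) During an interval with $r<0$ and $S\le0$, the variable $S$ decreases by at most $M_1=3\gamma+8\theta_-^{-3}|\ln\theta_-|$.* Here $h<1$, so (21) gives $p\ge\theta_-/2$ after the first e-fold. During that e-fold $S$ falls by at most $3\gamma$. Afterwards $\nu\ge p$, because $\bar c^{\,2}\le1$, and so $\hat\gamma\ge\gamma\theta_-^2/4$. Therefore
$$\frac{dr}{dN}\ge\frac38\theta_-^2(2-\gamma)|r|,\qquad -\frac{dS}{dN}\le\frac{3(2-\gamma)}{\theta_-}|r| .$$
Thus $-dS/dr\le8\theta_-^{-3}$, and $r$ can increase by at most $|\ln\theta_-|$. This proves (b).

If $r$ is eventually negative, $S$ decreases and is bounded below by (b), so $z\to0$ by (a).

If $r$ is eventually positive, $S$ increases but cannot become positive. Indeed, once $S\ge s>0$,
$$\frac{dr}{dN}\le-3\gamma\left[1-\frac1{D(s)}\right],\tag{23}$$
which would bring $r$ to zero. Again $z\to0$ by (a).

Apart from the scaling solution itself, it remains to treat solutions on which $r$ changes sign infinitely often. At $r=0$ the sign of $dr/dN$ is opposite to that of $S$. Each complete negative excursion of $r$ therefore starts with $S>0$, and by (b) it ends with $-M_1\le S<0$.

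In the next positive excursion $dr/dN\le6/\sqrt\Omega$, and $r$ decreases once $S\ge0$. Whenever $r\ge1$, we also have $dS/dN\ge s_0=3(\beta-\gamma)(1-e^{-1})$. Hence
$$r\le M_2=1+\frac{6M_1}{s_0\sqrt\Omega}.$$
Using (23) with $s=1$, together with $dS/dN\le6$, we get
$$S\le M_3=1+\frac{2M_2}{\gamma\,[1-1/D(1)]}.$$
From then on, $1\le p\le e^{M_2/\gamma}$ in positive excursions. In negative excursions $h\le D(M_3)$, so (21) gives $\theta_-/D(M_3)\le p\le1$. This proves (i).

The unstable radiation models of section 4.3 satisfy (19). For almost all of their solutions, the density ratio therefore stays bounded away from zero and infinity but, by (a), has no limit. In particular, the extra hypothesis in (ii) cannot simply be dropped.

### 5.2. Global attraction

Consider first a constant $c_s^2=c^2\in[c_-^2,1]$. Then $\nu=p^{c^2}$ and $e^r=\theta+(1-\theta)p^{1+c^2}$. The variables $\ell=\ln p$ and $m=r+S$ obey the autonomous planar system
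$$\frac{d\ell}{dN}=3\Big(\frac{e^r}{ph}-1\Big),\qquad \frac{dm}{dN}=3\gamma\Big(\frac\nu h-1\Big),\qquad h^2=\Omega e^r+(1-\Omega)e^m .\tag{24}$$
Using $\partial_\ell e^r=\gamma\nu p$, we find
$$\partial_\ell\Big(e^{\ell-m/2}\frac{d\ell}{dN}\Big)+\partial_m\Big(e^{\ell-m/2}\frac{dm}{dN}\Big)=-b\,e^{\ell-m/2}<0 .$$
By Dulac's criterion there are no periodic orbits. By (20) and (22), the origin is the only critical point, and it is stable by Theorem 1.

If an orbit is bounded for all $N\in\mathbb R$, the Poincaré–Bendixson theorem places the origin in its $\alpha$-limit set. Stability then forces the orbit to be the origin itself. So (24) has no other solution that is bounded for all $N\in\mathbb R$.

We next need a local estimate for variable sound speed. Each $c^2\in[c_-^2,1]$ is the centre of a small window with $k_->0$ and $G<1$. By compactness and section 4.1, there are $\delta_0,T,\epsilon_0,C>0$ with the following property. If $|z(\tau)|\le\epsilon_0$, and $c_s^2$ varies by at most $\delta_0$ over the states with times in $[\tau,\tau+T]$ and $|\ln p|\le1$, then
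$$|z(\tau+T)|\le\tfrac12|z(\tau)|,$$
and $|z|\le C|z(\tau)|$ in between.

These states cover an interval of $\ln X$ of length at most $6\gamma T+4$, which moves to $X\to0$ as $\tau\to\infty$. Moreover $\tau\to\infty$ on every solution, because $m=3\gamma(\tau-N)+\text{const}$ is bounded by (i). So for small $\delta$, any solution that enters $|z|\le\epsilon_0$ late enough converges exponentially.

Suppose that (ii) fails for every $\delta$. Then there are models with $\delta_j\to0$, each having a solution that eventually satisfies $|z|>\epsilon_0$ and $|r|+|S|+|\ell|\le M+1$. Choose $N_j$ so late that these inequalities and the bound $\delta_j$ apply for all $N\ge N_j-j$, and shift $N_j$ to zero.

The derivatives of $\ell$ and $m$ are uniformly bounded by (20) and (21). A subsequence therefore converges locally uniformly, and we may also assume that $c_{s*}^2$ at $N_j$ tends to some $c^2\in[c_-^2,1]$. On bounded intervals of $N$, only a bounded range of $\ln X$ is involved. By (6) and (12), the functions $\theta$, $\nu$ and $e^r$ thus tend uniformly to their expressions for constant $c^2$.

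The limit is a solution of (24) that is bounded for all $N\in\mathbb R$ and stays away from the origin. We have shown that no such solution exists, and this proves (ii).

### 5.3. Example

Take $F=X+X^2$ with dust, for which $c_s^2=(1+v^2)/(1+3v^2)$ lies between $1/3$ and $1$. Equation (11) integrates to the parametric form
$$V=\frac{v^2}2+\frac{v^4}4,\qquad \phi=2\sqrt{\frac\Omega3}\left[\frac1{\sqrt{1+v^2}}+\operatorname{arcsinh}\frac1v\right],\qquad v>0 .$$
For small $\phi$ we have $V\simeq64\Omega^2/(9\phi^4)$. With $\Omega^2=1/48$ this is $4/(27\phi^4)$, the example with $\eta=2$ studied in [9]. For large $\phi$ the potential is proportional to $e^{-\sqrt{3/\Omega}\,\phi}$, the canonical case of [2].

The full model cannot be brought to the form $Xg(Xe^{\lambda\phi})$. Nevertheless it scales exactly through the whole transition, and by Theorem 2 its scaling solution attracts every expanding solution with $\rho_m>0$.

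## 6. Conclusions

The symmetry of [9] selects the models (1) with constant sound speed, but scaling does not depend on it. Equation (11) gives an exact scaling solution for any kinetic term whose sound speed lies between two positive constants.

For any Lagrangian $P(\phi,X)$, nearby solutions are governed by the oscillator (9). A range of sound speeds guarantees uniform nonlinear stability exactly when $k_->0$ and the gain (14) is less than one. In the uncoupled case with constant sound speed, this reduces to the known condition $c_s^2>w_m$. In general that condition is insufficient, even for subluminal fields, as the Lagrangians (17) show.

Under (19), the late-time density ratio of every solution lies between universal bounds, and slow variation of the sound speed makes the scaling solution a global attractor. This includes the scaling point of [8, 9] for $\eta\ge1$, $0<\gamma_m<2\eta/(2\eta-1)$ and $\Omega<1$. The local threshold is sharp, whereas we have not determined the best constant $\delta$ in the global result. Inhomogeneous perturbations are outside the scope of this work.
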